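# Words of lines: a short proof of the Halverson–Thiem basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-partition algebra is the centralizer of a $\mathrm{GL}_n(\mathbb F_q)$-module $\mathcal{IR}^r$, built by $r$ rounds of Harish-Chandra restriction and induction. Halverson and Thiem found its dimension and a basis indexed by $q$-set partitions. We reprove their theorem, with the same basis and including the half-integer case, by elementary linear algebra. The *type* of a sequence of lines in $\mathbb F_q^n$ records the spans of its prefixes and the dimensions of the spans of its intervals. We show that $\mathcal{IR}^r$ is the permutation module on types. Adding a line on the left is one round of restriction and induction, and adding a line on the right is the Stirling recurrence.

## 1. The theorem

### The modules

Fix $n\ge1$ and a prime power $q$. Let $V=\mathbb F_q^n$, with standard basis $e_1,\dots,e_n$, and let $G=\mathrm{GL}(V)$. For a line $\ell\subseteq V$, put
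$$U_\ell=\{1+\varphi \mid \varphi:V\to\ell\text{ linear},\ \varphi(\ell)=0\}.$$
This subgroup of $G$ acts trivially on $\ell$ and on $V/\ell$.

Let $P$ be the stabilizer of the line $E=\langle e_1\rangle$. Then $U=U_E$ is normal in $P$, and $P=LU$ with $L=\mathrm{GL}_1\times\mathrm{GL}_{n-1}$. Put $\varepsilon=|U|^{-1}\sum_{u\in U}u$. Starting from the trivial module $\mathcal{IR}^0=\mathbb C\mathbf 1$, define
$$\mathcal{IR}^{r+1/2}=\varepsilon\,\mathcal{IR}^r,\qquad \mathcal{IR}^{r+1}=\mathbb CG\otimes_{\mathbb CP}\mathcal{IR}^{r+1/2}.$$
We identify $\mathcal{IR}^{r+1/2}$ with the subspace $1\otimes\mathcal{IR}^{r+1/2}$ of $\mathcal{IR}^{r+1}$, and write $g\otimes_Uv$ for $g\otimes\varepsilon v$.

### The vectors

A *stack* is a pair $(k,a)$ with height $0\le k\le n-1$ and entries $a\in\mathbb F_q^k$. Let $w_k(a)\in G$ be the matrix with columns
$$e_{k+1}+a_1e_1+\dots+a_ke_k,\quad e_1,\dots,e_k,\quad e_{k+2},\dots,e_n.$$
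(In [HT] it is written $s_k(a_k)\cdots s_1(a_1)$. Right multiplication by $s_i(t)$ replaces columns $b_i,b_{i+1}$ by $b_{i+1}+tb_i,\,b_i$, so the definitions agree.)

A *filling* is a sequence of stacks $c=((k_1,a^1),\dots,(k_r,a^r))$. It defines a vector
$$v_c=w_{k_1}(a^1)\otimes_U\cdots\otimes_Uw_{k_r}(a^r)\otimes_U\mathbf 1\in\mathcal{IR}^r.$$
Put $m_0=0$, and
$$m_j=\begin{cases}m_{j-1}&\text{if }k_j<m_{j-1},\\ m_{j-1}+1&\text{if }k_j\ge m_{j-1}.\end{cases}$$
The first $k_j^*=\min(k_j,m_{j-1})$ entries of $a^j$ are called *starred*. Since $m_j=\max_{i\le j}(k_i^*+1)$ for $j\ge1$, the sequence $k^*$ is the $*$-height of [HT].

Replacing each starred entry of $c$ by the symbol $*$ gives an *$n$-restricted $q$-set partition* $\bar c$. These form the set $\mathcal P_{n\times r}(q)$. For $K$ in this set, $v_K$ is the average of the vectors $v_c$ with $\bar c=K$.

Finally, let $[j]=(q^j-1)/(q-1)$ be the number of lines in $\mathbb F_q^j$, let $S(r,m)$ be the Stirling number of the second kind, and put
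$$d_{n,r}(q)=\sum_{m=0}^nS(r,m)\,[n][n-1]\cdots[n-m+1].$$

**Theorem** (Halverson–Thiem [HT, Theorem 3.2]). *Let $r\ge0$.*

*(a) The vectors $v_K$ with $K\in\mathcal P_{n\times r}(q)$ form a basis of $\mathcal{IR}^r$, and $\dim\mathcal{IR}^r=d_{n,r}(q)$.*

*(b) The vectors $v_K$ with $K\in\mathcal P_{n\times(r+1)}(q)$ and $k_1=0$ form a basis of $\mathcal{IR}^{r+1/2}$, and $\dim\mathcal{IR}^{r+1/2}=d_{n,r+1}(q)/[n]$.*

### Earlier proofs

Halverson and Thiem give two arguments. The first yields only the dimension. It uses the branching rule and degrees of unipotent representations, a bijection built from jeu de taquin and Schensted insertion, and a theorem of Foata and Schützenberger. The second treats the basis. It uses the Bruhat decomposition and the commutator relations to move root elements through the tensor factors.

The shortest earlier route to the dimension that I know is Mackey decomposition. Thangavelu and Dipper [TD, §4] use it, with a computation of distinguished double coset representatives, to split the Hecke algebra analogue of $\mathcal{IR}^r$ into $q$-permutation modules with multiplicities $S(r,m)$. They relate this to $G$ through Hecke functors. One can also run the same induction in $G$, using the Mackey formula for Harish-Chandra functors. This determines the module up to isomorphism, but does not by itself show that the vectors $v_K$ are a basis.

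### What is new

We construct an explicit $G$-set $T_r$ and prove the following refinement.

> *There is a $G$-isomorphism $\mathcal{IR}^r\to\mathbb CT_r$ that carries the vectors $v_K$ bijectively onto $T_r$.*

The proof uses no cited result. In particular, it needs no Mackey formula, double cosets, commutator relations or tableaux. Their place is taken by one fact: given two complements to a line, each is the graph of a linear map on the other. Both dimension formulas follow without coordinates (§§2–3), and the basis is then read off (§4).

Some ingredients are familiar. The change of variables in Proposition 2 is that of the tensor identity, used for $S_n$ by Halverson and Ram [HR]. Ranks of intervals of vectors are the data defining Knutson's interval rank varieties [K]. Updating a flag by adding a line to each member is Brown's $q$-analogue of the move-to-front rule [B].

## 2. Adding a line on the left

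A *word* is a sequence $x=\ell_1\cdots\ell_r$ of lines in $V$. Its *type* $\tau(x)$ consists of

- the prefix spans $\ell_1+\dots+\ell_j$, for $1\le j\le r$;
- the interval dimensions $\dim(\ell_i+\dots+\ell_j)$, for $1\le i\le j\le r$.

Let $T_r$ be the set of types of words of length $r$. The group $G$ acts on it by $g\tau(x)=\tau(gx)$. For $r\ge1$ a type records the first letter, and we write $T_r^\ell$ for the set of types with first letter $\ell$.

For example, when $n=2$ and $r\geq 1$, a type amounts to the first letter together with the set of $i$ for which $\ell_i\ne\ell_{i+1}$. So $|T_r|=(q+1)2^{r-1}=d_{2,r}(q)$.

**Lemma 1.** *Let $x,y$ be words of length $r$ and let $\ell$ be a line. Then $\tau(\ell x)=\tau(\ell y)$ if and only if $\tau(y)=u\tau(x)$ for some $u\in U_\ell$.*

*Proof.* Let $X_j$ and $Y_j$ be the prefix spans of $x$ and $y$, with $X_0=Y_0=0$. The equality $\tau(\ell x)=\tau(\ell y)$ says exactly that $x$ and $y$ have the same interval dimensions and that
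$$\ell+X_j=\ell+Y_j\quad\text{for all }j.\tag{1}$$
These conditions hold if $\tau(y)=u\tau(x)$, because $u$ is invertible and acts trivially on $V/\ell$.

Conversely, suppose they hold. Since $\dim X_j=\dim Y_j$, equation (1) shows that $\ell\subseteq X_j$ if and only if $\ell\subseteq Y_j$. Let $t\ge0$ be the last index with $\ell\not\subseteq X_t$. Then $X_t$ and $Y_t$ are complements to $\ell$ in the same space, so $Y_t=(1+\varphi)X_t$ for a linear map $\varphi:X_t\to\ell$. Extend $\varphi$ to a linear map $V\to\ell$ vanishing on $\ell$, and put $u=1+\varphi\in U_\ell$.

By (1), $uX_j$ and $Y_j$ have the same image in $V/\ell$. If $j>t$, both contain $\ell$. If $j\le t$, both lie in $Y_t$, which maps injectively to $V/\ell$. In either case $uX_j=Y_j$. Hence $u\tau(x)=\tau(y)$. ∎

**Proposition 2.** *There are $G$-isomorphisms $\Phi_r:\mathcal{IR}^r\to\mathbb CT_r$ such that*
$$\Phi_r(g_1\otimes_U\cdots\otimes_Ug_r\otimes_U\mathbf 1)=\tau(g_1E,\ g_1g_2E,\ \dots,\ g_1\cdots g_rE).\tag{2}$$
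*Moreover, $\Phi_{r+1}$ maps $\mathcal{IR}^{r+1/2}$ onto $\mathbb CT_{r+1}^E$.*

*Proof.* The set $T_0$ is a point, which gives $\Phi_0$. Given $\Phi_r$, use it to identify $\mathcal{IR}^r$ with $\mathbb CT_r$. Then $\mathcal{IR}^{r+1/2}$ has a basis of orbit averages $\varepsilon\tau(x)$, one for each $U$-orbit in $T_r$. By Lemma 1,
$$\varepsilon\tau(x)\longmapsto\tau(Ex)$$
is a well-defined bijection from this basis onto $T_{r+1}^E$. It is $P$-equivariant, because $P$ fixes $E$ and commutes with $\varepsilon$. We may therefore define a $G$-map by
$$\Phi_{r+1}(g\otimes\varepsilon\tau(x))=g\,\tau(Ex).$$
It takes the summand $g\otimes\mathcal{IR}^{r+1/2}$ isomorphically onto $\mathbb CT_{r+1}^{gE}$. Since $gP\mapsto gE$ is a bijection from $G/P$ to the set of lines, $\Phi_{r+1}$ is an isomorphism. Iterating its definition gives (2). ∎

## 3. Adding a line on the right

The *rank* of a word, or of its type, is the dimension of the span of all its letters. Let $x$ have rank $m$. Lengthening a suffix by one letter raises the dimension of its span by at most one. So the distinct suffix spans of $x$ form a flag
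$$0=F_0\subset F_1\subset\dots\subset F_m,\qquad\dim F_i=i.$$
Define the *position* of a line $\ell$ relative to $x$ to be

- the least $i$ with $\ell\subseteq F_i$, if $\ell\subseteq F_m$;
- the line $(F_m+\ell)/F_m$ in $V/F_m$, otherwise.

**Lemma 3.** *The type $\tau(x\ell)$ determines, and is determined by, the type $\tau(x)$ together with the position of $\ell$ relative to $x$.*

*Proof.* Beyond $\tau(x)$, the type of $x\ell$ records the space $F_m+\ell$, and which suffix spans of $x$ grow when $\ell$ is added. If the position is a number $i$, that space is $F_m$, and the spans that grow are exactly those of dimension less than $i$. Otherwise they all grow, and the only new information is $F_m+\ell$. ∎

Thus a type of rank $m$ has exactly $m$ one-letter extensions of rank $m$, and $[n-m]$ of rank $m+1$. The number $N(r,m)$ of types of rank $m$ in $T_r$ therefore satisfies
$$N(r+1,m)=m\,N(r,m)+[n-m+1]\,N(r,m-1),\qquad N(0,m)=\delta_{m,0},$$
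for $0\le m\le n$, where $N(r,-1)=0$. Since $S(r+1,m)=mS(r,m)+S(r,m-1)$, induction gives
$$N(r,m)=S(r,m)\,[n][n-1]\cdots[n-m+1].\tag{3}$$
The $[n]$ sets $T_{r+1}^\ell$ partition $T_{r+1}$, and $G$ permutes them transitively. So Proposition 2 gives both dimension formulas:
$$\dim\mathcal{IR}^r=|T_r|=d_{n,r}(q),\qquad\dim\mathcal{IR}^{r+1/2}=|T_{r+1}^E|=\frac{d_{n,r+1}(q)}{[n]}.$$

## 4. The basis

It remains to see that a $q$-set partition is a type written in coordinates. For a filling $c$ of length $r$, put $h_j=w_{k_1}(a^1)\cdots w_{k_j}(a^j)$, with $h_0=1$, and let $x_c=(h_1E,\dots,h_rE)$. By (2),
$$\Phi_r(v_c)=\tau(x_c).\tag{4}$$

**Lemma 4.** *Every word is $x_c$ for some filling $c$. For fillings $c,c'$ of length $r$, we have $\tau(x_c)=\tau(x_{c'})$ if and only if $\bar c=\bar c'$.*

*Proof.* Let $b_1,\dots,b_n$ be the columns of $h_r$. Appending a stack $(k,a)$ to $c$ appends the line
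$$\ell=\langle b\rangle,\qquad b=b_{k+1}+a_1b_1+\dots+a_kb_k,$$
to $x_c$, and changes the basis to $b,\ b_1,\dots,b_k,\ b_{k+2},\dots,b_n$. Every line has exactly one generator $b$ of this form, so every word occurs.

Write $m=m_r$. We claim that

1. $x_c$ has rank $m$, and its suffix flag is given by $F_i=\langle b_1,\dots,b_i\rangle$;
2. the list $b_{m+1},\dots,b_n$ depends only on the heights $k_1,\dots,k_r$.

Both claims hold for the empty filling, and we check that appending $(k,a)$ preserves them. The new nonzero suffix spans are the spaces $F_i+\ell$. Such a space is spanned by the first $i+1$ new basis vectors if $i\le k$, and by the first $i$ if $i>k$. In particular, the rank rises exactly when $k\ge m$. This proves claim 1. The list in claim 2 is unchanged if $k<m$, and loses $b_{k+1}$ if $k\ge m$. This proves claim 2.

By claim 1, the position of $\ell$ relative to $x_c$ is as follows.

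- If $k<m$, it is the number $k+1$. Here all entries of $a$ are starred.
- If $k\ge m$, it is the line spanned by $b_{k+1}+\sum_{m<i\le k}a_ib_i$ modulo $F_m$. Here the unstarred entries are $a_{m+1},\dots,a_k$.

The images of $b_{m+1},\dots,b_n$ form a basis of $V/F_m$. So positions correspond bijectively to choices of $k$ and the unstarred entries of $a$.

Now induct on $r$, the case $r=0$ being trivial. By the induction hypothesis and claim 2, the space $F_m$ and the list $b_{m+1},\dots,b_n$ depend only on $\bar c$. Hence so does the bijection just described. Lemma 3 then gives the assertion for $r+1$. ∎

**Proof of the Theorem.** By (4) and Lemma 4, all terms in the average defining $v_K$ are equal, and $K\mapsto\Phi_r(v_K)$ is a bijection from $\mathcal P_{n\times r}(q)$ onto $T_r$. Since $\Phi_r$ is an isomorphism, the $v_K$ form a basis of $\mathcal{IR}^r$.

The first letter $w_{k_1}(a^1)E$ of $x_c$ equals $E$ exactly when $k_1=0$. So in length $r+1$, the $v_K$ with $k_1=0$ correspond to the elements of $T_{r+1}^E$. By Proposition 2 they form a basis of $\mathcal{IR}^{r+1/2}$. The dimensions were found in §3. ∎

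## 5. Complements

None of the following is needed for the Theorem.

**Coefficients.** We divided only by powers of $q$. The proof therefore works over any nonzero commutative coefficient ring in which $q$ is invertible, with rank in place of dimension.

**The group action.** In [HT, §4] the action of $G$ is given case by case on generators. In our model it is the single formula $g\tau(x)=\tau(gx)$. The stabilizer of a type is the stabilizer of its chain of prefix spans. So each orbit of rank $m$ is a copy of the set $\mathrm{Fl}_m$ of flags with dimensions $1,\dots,m$, which has $[n]\cdots[n-m+1]$ elements. Equation (3) then recovers the result of the Mackey argument:
$$\mathcal{IR}^r\cong\bigoplus_{m=0}^n(\mathbb C\,\mathrm{Fl}_m)^{\oplus S(r,m)}.$$

**The identities of [HT, §2].** In their first proof, Halverson and Thiem also establish
$$\sum_{\alpha\in\{1,\dots,n\}^r}q^{\operatorname{maj}(\sigma_\alpha^{-1})}=d_{n,r}(q)=\sum_{\lambda\vdash n}f^\lambda(q)\,m_r^\lambda.$$
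Here $\sigma_\alpha$ is the permutation formed by the rightmost occurrences in $(1,\dots,n,\alpha_1,\dots,\alpha_r)$. The polynomial $f^\lambda(q)$ is the degree of the unipotent module $G^\lambda$. The number $m_r^\lambda$ counts the ways to pass from $(n)$ to $\lambda$ by removing and then adding a box, $r$ times.

The right-hand equality follows from the Theorem and the branching rule, which says that Harish-Chandra restriction and induction of unipotent modules remove and add a box in all possible ways [M, Ch. IV]. Thus $G^\lambda$ has multiplicity $m_r^\lambda$ in $\mathcal{IR}^r$, and we take dimensions.

For the left-hand equality, fix the pattern of equalities in $\alpha$, as in [HT]. If it has $m$ blocks, $\sigma_\alpha$ runs once through the permutations whose first $n-m$ entries increase. Their inverses arise from $1\,2\cdots(n-m)$ by inserting $j=n-m+1,\dots,n$ in turn. By the classical insertion argument for the major index, the $j$ ways to insert $j$ raise $\operatorname{maj}$ by $0,1,\dots,j-1$: take the final gap, then the descent gaps from right to left, then the other gaps from left to right. So each of the $S(r,m)$ patterns contributes $[n-m+1]\cdots[n]$.
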